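# Uniqueness and stability of multi-soliton bound states in systems with localized nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bound states of the nonlinear Schrödinger equation with any attractive, localized, log-concave nonlinearity: there is exactly one for each negative chemical potential and each number of solitons. We prove that the even fundamental soliton is orbitally stable for every even single-peaked nonlinearity. We also give an explicit condition under which all multi-soliton states are linearly unstable. It covers the exact $\mathrm{sech}^3$ solutions obtained from Lie symmetries.

*Introduction.—* In a uniform self-focusing medium, bright solitons of opposite phase repel each other and form no stationary bound state. This changes when the nonlinearity depends on position, as in a Bose-Einstein condensate near a spatially controlled Feshbach resonance or in a graded Kerr waveguide [1].

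Belmonte-Beitia, Pérez-García, Vekslerchik and Torres [2] used Lie symmetries to show that a localized nonlinearity can bind any number of solitons without a trap. Their method was later extended to asymmetric modes [3] and to time-dependent coefficients [4]. The symmetry ties the profile to the chemical potential $\lambda$, so that for the profile $\mathrm{sech}^3x$ it gives solutions only at $\lambda=-1/4$. It does not decide their stability.

For general profiles, nodal solutions exist by Nehari's method [5], but counting them is harder. Tanaka [6] proved uniqueness for $u''+a(x)u^3=0$ on a bounded interval when $a^{-1/2}$ is concave, a condition that no localized profile on the line satisfies. Uniqueness of radial nodal states was recently obtained for the homogeneous equation [7] and with harmonic [8] or inverse-square [9] potentials. Stability of the one-dimensional ground state at all frequencies is known for potential wells [10,11] and for a class of nonlinearities decaying like $|x|^{-b}$ with $b<1$ [12]. We know of no corresponding theorems for rapidly decaying profiles.

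In this paper we remove the need for a Lie symmetry and prove three results. Result A classifies the bound states of every localized log-concave profile, even or not, at every $\lambda$. Result B gives orbital stability of the fundamental soliton for even single-peaked profiles, whatever their rate of decay. Result C gives linear instability of all multi-soliton states in an explicit range of $\lambda$ that does not depend on the number of solitons. All proofs are analytical.

*General theory.—* We consider

$$i\psi_t=-\psi_{xx}+g(x)|\psi|^2\psi,\qquad g(x)=-a(x). \tag{1}$$

Throughout, $a\in C^2(\mathbb R)$ is positive, localized ($a(\pm\infty)=0$) and single-peaked ($xa'\le0$). It is *log-concave* if $\ell=a'/a$ is nonincreasing. Every localized log-concave profile is single-peaked once the origin is placed at a maximum.

A bound state is a solution $\psi=\phi(x)e^{-i\lambda t}$ with $0\neq\phi\in H^1$. Write $\lambda=-\omega=-\kappa^2$ with $\kappa>0$, and set

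$$L_-=-\partial_x^2+\omega-a|\phi|^2,\qquad L_+=-\partial_x^2+\omega-3a|\phi|^2 .$$

Below $\omega$ both operators have only simple isolated eigenvalues. Since $L_-\phi=0$, we may take $\phi$ real, so that

$$-\phi''+\omega\phi=a\phi^3. \tag{2}$$

The function $\phi$ decays exponentially. By Sturm's theorem it has $n-1$ nodes, where $n-1$ is the number of negative eigenvalues of $L_-$. Perturbations $\psi=(\phi+p+iq)e^{i\omega t}$ obey, to first order,

$$p_t=L_-q,\qquad q_t=-L_+p. \tag{3}$$

The nodes divide the line into intervals $J_1,\dots,J_n$, numbered from the left, each holding one soliton or *hump*. Let $\phi_j$ equal $\phi$ on $J_j$ and zero elsewhere, and put

$$N_j=\int\phi_j^2,\qquad I_j=\int a\phi_j^4=\int(\phi_j'^2+\omega\phi_j^2),\qquad N=\sum_j N_j .$$

From $2\kappa\max\phi_j^2\le I_j$ we get

$$N_j\ge 2\kappa\big/\sup\nolimits_{J_j}a. \tag{4}$$

Let $Q$ denote the quadratic form of $L_+$ and its bilinear form. For $z\in H^1_0(J_j)$, Eq. (2) gives

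$$Q(\phi_j,z)=-2\int a\phi_j^3z,\qquad Q(\phi_j)=-2I_j. \tag{5}$$

Hence $L_+$ has at least $n$ negative eigenvalues.

The function $H=\phi'^2-\omega\phi^2+\frac12a\phi^4$ vanishes at $\pm\infty$ and satisfies $H'=\frac12a'\phi^4$. It increases and then decreases, so $H\ge0$ and

$$D:=\phi'^2-\phi\phi''=H+\tfrac12a\phi^4>0 .$$

On each hump $Y=-\phi'/\phi$ is therefore strictly increasing, with

$$Y'=\frac D{\phi^2}=Y^2-\omega+a\phi^2=\left[(Y^2-\omega)^2+2aH\right]^{1/2}. \tag{6}$$

*Local symmetries and nondegeneracy.—* Let $a$ be log-concave. If $\ell$ were constant, a translation combined with a change of amplitude would be a symmetry of Eq. (2). We use its generator with the local value of $\ell$ in a Picone identity. A related Wronskian comparison, also based on the monotonicity of a logarithmic derivative, appears in Ref. [9]. Define

$$w=\phi'+\tfrac12\ell\phi,\qquad \tilde w=\phi''+\tfrac12\ell\phi' .$$

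At the nodes $w\ne0$. On each hump $w/\phi=\ell/2-Y$ is strictly decreasing. Thus $w$ has at most $n$ zeros. Equation (2) gives

$$w'=\tilde w+\tfrac12\ell'\phi,\qquad \tilde w'=(\omega-3a\phi^2)w+\tfrac12\ell'\phi',\qquad \phi'w-\phi\tilde w=D .$$

Consequently $\rho=\tilde w/w$ solves

$$\rho'+\rho^2=\omega-3a\phi^2+\frac{\ell'D}{2w^2}.$$

For smooth compactly supported $z$ vanishing near the zeros of $w$, integration by parts yields

$$Q(z)=\int(z'-\rho z)^2+\int\frac{|\ell'|D}{2w^2}z^2\ \ge\ \int\frac{|\ell'|D}{2w^2}z^2. \tag{7}$$

By density and Fatou's lemma, the inequality holds for every $z\in H^1$ that vanishes at the zeros of $w$.

Suppose $L_+$ had $n+1$ nonpositive eigenvalues. Some combination $z\neq0$ of the first $n+1$ eigenfunctions would vanish at the zeros of $w$, and (7) would force $Q(z)=0$. The first $n$ eigenvalues are negative, so $L_+z=0$. Since $a$ is localized, $\ell'<0$ on some interval, and (7) forces $z=0$ there. Then $z\equiv0$, a contradiction. Therefore *$L_+$ is invertible and has exactly $n$ negative eigenvalues.*

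*Canonical transformation and classification.—* Rescaling $x$ and $\phi$, we may take $\kappa=1/2$. Up to a reflection, the canonical transformation of Ref. [2] is

$$\cos X=\tanh x,\qquad U=\phi/\sqrt{\cosh x}.$$

It turns Eq. (2) into

$$U_{XX}+\tfrac14U+AU^3=0,\qquad U(0)=U(\pi)=0,\qquad A=a\cosh^3x. \tag{8}$$

For $a=\mathrm{sech}^3x$ we have $A=1$. The distance between consecutive zeros of a solution of amplitude $M$ is then

$$2\int_0^1\left[\tfrac14(1-s^2)+\tfrac12M^2(1-s^4)\right]^{-1/2}ds .$$

It decreases strictly from $2\pi$ to $0$, so it equals $\pi/n$ for exactly one $M$. This profile thus has exactly two real bound states $\pm\phi$ with $n$ humps, namely those of Ref. [2].

We join it to a given log-concave $a$ through

$$a_\tau=a^\tau(\mathrm{sech}\,x)^{3(1-\tau)},\qquad 0\le\tau\le1 .$$

These profiles are log-concave, peak at $0$, vanish uniformly at infinity and depend continuously on $\tau$ in the sup norm. There are $R,c>0$ such that $|\ell_\tau|\ge c$ for $|x|\ge R$ and all $\tau$. Let $\mathcal S_n$ be the set of pairs $(\tau,\phi)$ in which $\phi$ is a real $n$-hump bound state for $a_\tau$.

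We first show that $\mathcal S_n$ is bounded. The definition of $H$ gives $a_\tau\phi^4\le4H+4\omega^2/a_\tau$. Hence $|H'|\le C(1+H)$ on $[-R,R]$, and Gronwall's inequality gives

$$1+H(0)\le C(1+H_{\min}),\qquad H_{\min}=\min_{[-R,R]}H. \tag{9}$$

By (6), a subinterval of $[-R,R]$ without nodes has length at most

$$\int_{-\infty}^{\infty}\Big[(Y^2-\omega)^2+2H_{\min}\min_{[-R,R]}a_\tau\Big]^{-1/2}dY, \tag{10}$$

which tends to zero as $H_{\min}\to\infty$. One such subinterval has length at least $2R/n$, so $H(0)$ is bounded on $\mathcal S_n$. This bounds $a_\tau\phi^4$ on $[-R,R]$. Outside that interval we use $\int|\ell_\tau|a_\tau\phi^4=4H(0)$. Together these give

$$\int(\phi'^2+\omega\phi^2)=\int a_\tau\phi^4\le C\,[1+H(0)]. \tag{11}$$

Next, $\mathcal S_n$ is compact in $[0,1]\times H^1$. Along a weakly convergent sequence, $a_\tau\phi^3$ converges in $L^2$ because the profiles vanish uniformly at infinity. Then $\phi=(\omega-\partial_x^2)^{-1}a_\tau\phi^3$ converges in $H^1$, and the limit is nonzero by (4). The number of humps is locally constant among bound states, because $0$ remains a simple isolated eigenvalue of $L_-$ and the number of eigenvalues below it cannot jump.

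Since $L_+$ is invertible, the implicit function theorem makes $\mathcal S_n$ locally a graph over $\tau$. By compactness the number of its points over $\tau$ is constant, and at $\tau=0$ it is two. The same theorem gives analytic dependence on $\omega$, with

$$dN/d\omega=-2\langle L_+^{-1}\phi,\phi\rangle. \tag{12}$$

Finally, a localized log-concave $a$ decays exponentially, so $-\partial_x^2-a|\phi|^2$ has no eigenvalue $\lambda\ge0$. We have proved the following.

**Result A.** *Let $a$ be localized and log-concave. For every $\lambda<0$ and every $n\ge1$, Eq. (1) has exactly one bound state with $n-1$ nodes, up to a constant phase. There are no other bound states. Each is nondegenerate, has Morse index $n$ for $L_+$, and depends analytically on $\lambda\in(-\infty,0)$. If $a$ is even, then $\phi(-x)=(-1)^{n-1}\phi(x)$.*

Log-concavity cannot be replaced by evenness and a single peak. Take $\omega=1$ and

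$$a=e^{-\delta x^2}+\frac B\delta e^{-x^2/\delta^2},\qquad \mathcal R(v)=\frac{\|v\|_{H^1}^4}{\int av^4}.$$

Nehari's method [5] gives a one-node state whose humps minimize $\mathcal R(v_1)+\mathcal R(v_2)$ over pairs supported on complementary half-lines. If $v(0)=0$, the bound $v^2\le|x|\,\|v\|_{H^1}^2$ and the sharp Sobolev inequality give $\int av^4\le(\frac3{16}+CB\delta^2)\|v\|_{H^1}^4$. An odd state therefore has a sum of at least $32/3-o(1)$ as $\delta\to0$.

Now take for $v_1$ a fixed bump at the origin and for $v_2$ a distant truncated soliton. For large fixed $B$ and small $\delta$ they give $\mathcal R(v_1)<1$ and $\mathcal R(v_2)<6$. The minimizer is thus not odd, and its mirror image is a second one-node state.

*Stability of the fundamental soliton.—* Here $a$ is even and single-peaked, but need not be log-concave. Let $\phi$ be any even positive bound state. One exists for every $\omega>0$, by minimizing $\int(v'^2+\omega v^2)$ over even $v$ with $\int av^4=1$. By (6), $Y$ increases from $0$ to $\kappa$ on $x>0$. We show that $Q(z)>0$ for every nonzero $z\perp\phi$, treating odd and even $z$ separately.

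Suppose the lowest odd eigenvalue of $L_+$ were $\mu\le0$, with eigenfunction $z>0$ on $x>0$. From $L_+\phi'=a'\phi^3$ we would get

$$\mu\int_0^\infty z\phi'=\int_0^\infty a'\phi^3z<0 .$$

This is impossible, because $\phi'<0$ there.

Now let $z\perp\phi$ be even, smooth and compactly supported. We describe it by the displacement $\eta$ of the density $\phi^2$:

$$\eta=\frac2{\phi^2}\int_0^x\phi z,\qquad f=\phi^2\eta',\qquad \theta=\frac z\phi=\frac{\eta'}2-Y\eta .$$

Then $\eta$ is odd and compactly supported, and $Q(z)=\int(\phi^2\theta'^2-2a\phi^4\theta^2)$. With $P=\eta\eta'-Y\eta^2$, direct differentiation gives

$$\phi^2\theta'^2=\frac{f'^2}{4\phi^2}+D\eta'^2-DP',\qquad \theta^2=\frac{\eta'^2}4-YP,\qquad D'=2H'-2aY\phi^4 .$$

Therefore

$$\frac{Q(z)}2=\int_0^\infty\left[\frac{f'^2}{4\phi^2}+H\eta'^2+2H'\eta\eta'-2H'Y\eta^2\right]dx. \tag{13}$$

The last term is nonnegative. For the two middle terms we use

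$$H\eta'^2+2H'\eta\eta'=(H-xH')\Big(\eta'-\frac\eta x\Big)^2+\Big(\frac{H\eta^2}x\Big)'+\frac{xa'}2f^2, \tag{14}$$

in which $H-xH'\ge0$.

It remains to absorb the term $xa'f^2/2$. Differentiating (6) gives

$$Y''=a'\phi^2-2Y(\omega-Y^2)<0\qquad(x>0).$$

Hence $K=Y-xY'$ satisfies $K(0)=0$, $K'=-xY''$ and $0\le K\le Y$. We also have the identity

$$\frac{f'^2}{4\phi^2}=\frac{(f'+2Kf)^2}{4\phi^2}-\Big(\frac{Kf^2}{2\phi^2}\Big)'+\frac{K'+2K(Y-K)}{2\phi^2}f^2. \tag{15}$$

Insert (14) and (15) in (13). The total derivatives integrate to zero, and the part of $K'$ containing $a'$ cancels $xa'f^2/2$. Dropping nonnegative terms leaves

$$Q(z)\ge2\int_0^\infty xY(\omega-Y^2)\,\phi^2\eta'^2\,dx. \tag{16}$$

Convergence of $z$ in $H^1$ implies locally uniform convergence of $\eta'$. By Fatou's lemma, (16) therefore holds for all even $z\in H^1$ orthogonal to $\phi$. Its right side vanishes only if $z=0$.

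Thus $L_+$ is positive on $\phi^\perp$. So is $L_-$, because $\phi>0$ is its ground state. Each form is a squared $H^1$ norm minus a weakly continuous term, so both are coercive on $\phi^\perp$. By the theorem of Weinstein and of Grillakis, Shatah and Strauss [13], this coercivity implies orbital stability.

Since $Q(\phi)<0$, positivity on $\phi^\perp$ also implies that $L_+$ is invertible and that $\langle L_+^{-1}\phi,\phi\rangle<0$. By (12) this is the Vakhitov-Kolokolov condition [14].

**Result B.** *Let $a$ be even, localized and single-peaked. For every $\lambda<0$, every even positive bound state satisfies $dN/d\omega>0$ and is orbitally stable. That is, for each $\epsilon>0$, solutions of Eq. (1) starting close enough to $\phi$ in $H^1$ satisfy $\inf_\vartheta\|\psi(t)-e^{i\vartheta}\phi\|_{H^1}<\epsilon$ for all $t$.*

*Instability of multi-soliton states.—* Let $a$ be even and log-concave, and let $n\ge2$. We assume that the profile falls at least as fast as the Lie-symmetric one with the same $\lambda$:

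$$-\ell(x)\ge6\kappa\tanh(2\kappa x)\qquad(x\ge0). \tag{17}$$

We again scale to $\kappa=1/2$. Condition (17) then says that $A$ in Eq. (8) is nondecreasing on $(0,\pi/2]$. By Result A, $|U|$ is symmetric about $\pi/2$, as is $A$. We will construct an $n$-dimensional subspace of $\phi^\perp$ on which $Q$ is negative.

(i) *A trial function on the outer hump.* Take $\phi>0$ on $J_n=(x_*,\infty)$. In this step all integrals are over $J_n$. Put

$$v=\phi'+\tfrac12\phi,\qquad h(x)=\int_x^\infty e^{(x-y)/2}\phi(y)\,dy .$$

Then $\int v^2=I_n$ and $h'=h/2-\phi$. Since $(ve^{-x/2})'=-a\phi^3e^{-x/2}<0$, we have $v>0$. So $\phi e^{x/2}$ increases, and $r=\phi/h$ lies in $[0,1)$. It satisfies $r'=v/h-r(1-r)$.

The function $G(r)=\int_0^1\sqrt{1-r^2s^2}\,ds$ is concave, with $G(1)=\pi/4$ and $(rG)_r=\sqrt{1-r^2}$. It follows that

$$(h^2rG)'=v\sqrt{h^2-\phi^2}-\phi^2\left[G+(1-r)G_r\right]\le v\sqrt{h^2-\phi^2}-\frac\pi4\phi^2 .$$

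The left side integrates to zero. The Cauchy-Schwarz inequality then gives

$$\int h^2\ge N_n+\frac{\pi^2}{16}\frac{N_n^2}{I_n}. \tag{18}$$

Let $\zeta\in H^1_0(J_n)$ solve $\zeta'+\zeta/2=h$. Then $-\zeta''+\zeta/4=\phi$, so $\int\phi\zeta=\int h^2$ and $\int a\phi^3\zeta=N_n$. Set $z=\zeta-(N_n/I_n)\phi_n$, extended by zero. By (5), $Q(\phi_n,z)=0$. Moreover,

$$m:=\int\phi z=\int h^2-\frac{N_n^2}{I_n}=\int\Big(z'^2+\frac{z^2}4\Big)\ge Q(z).$$

From (18),

$$m-\frac{N_n^2}{2I_n}\ge N_n\left[1-\Big(\frac32-\frac{\pi^2}{16}\Big)\frac{N_n}{I_n}\right]. \tag{19}$$

(ii) *A bound for $N_n/I_n$.* In the canonical variables, integrating over the corresponding hump,

$$N_j=\int\frac{U^2}{\sin^2X}\,dX,\qquad I_j=\int\Big(U_X^2-\frac{U^2}4\Big)dX .$$

The outer hump becomes $(0,d)$ with $d\le\pi/2$. There $U$ is strictly concave, with maximum $M$ at a point $X_M$. Let $X_-(s)<X_+(s)$ be the points where $U=s$. Equation (8) gives

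$$U_X(X_\pm(s))^2=\int_s^M\left[\tfrac12u+2A(X_\pm(u))u^3\right]du .$$

As $A$ is nondecreasing, the right flank is at least as steep as the left at every level. So $d-X_+(s)\le X_-(s)$, which implies

$$X_M\ge d/2,\qquad U(d-X)\ge U(X)\quad(0<X\le d/2). \tag{20}$$

Let $W=\sin(\pi X/d)$ and $\Lambda=\pi^2/d^2-1/4$. The Wronskian $U_XW-UW_X$ vanishes at $0$ and is nonnegative at $d/2$. Its derivative $(\Lambda-AU^2)UW$ can change sign on $(0,d/2)$ only from positive to negative. The Wronskian is therefore nonnegative, and $U/W$ is nondecreasing on $(0,d/2)$.

The weight $\beta=1/\sin^2X$ is convex and decreasing on $(0,d)$. By Jensen's inequality its mean $\bar\beta=\int_0^d\beta W^2/\int_0^dW^2$ is at least $\beta(d/2)$. Thus $\beta\le\bar\beta$ on $(d/2,d)$, and (20) gives

$$\int_0^d(\beta-\bar\beta)U^2\le\int_0^{d/2}\left[\beta(X)+\beta(d-X)-2\bar\beta\right]W^2\Big(\frac UW\Big)^2dX\le0 .$$

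The last step is Chebyshev's inequality: the bracket decreases and has zero mean with weight $W^2$, while $U/W$ is nondecreasing.

By Wirtinger's inequality $I_n\ge\Lambda\int_0^dU^2$, so

$$\frac{N_n}{I_n}\le\frac{\bar\beta}\Lambda=\frac2{\pi^2-d^2/4}\int_0^1\frac{d^2\sin^2\pi s}{\sin^2(sd)}\,ds\le\frac{16}{15}. \tag{21}$$

Here the expression increases with $d$, and at $d=\pi/2$ one has $\bar\beta=4$ and $\Lambda=15/4$.

(iii) *The inner humps.* Between a node $X_0$ and either neighboring extremum,

$$U_X^2=U_X(X_0)^2-\int_0^{|U|}\left(\tfrac12u+2Au^3\right)du .$$

For $X_0<\pi/2$, both extrema lie in $(0,\pi/2]$ and $A$ is at least as large on the right. The amplitudes therefore do not increase toward the center, and $|U|\le M$ everywhere.

Next let $E=U_X^2+U^2/4+AU^4/2$, so that $E_X=A_XU^4/2$. The product $AE$ is nondecreasing on $(0,\pi/2]$ and symmetric about $\pi/2$. On each hump $y=-U_X/U$ increases from $-\infty$ to $\infty$, with

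$$y_X=\left[(y^2+\tfrac14)^2+2AE\right]^{1/2}.$$

Hence no inner hump is longer than $d$. Wirtinger's inequality gives $N_j/I_j\le1/(\Lambda\sin^2d)$ for $1<j<n$.

The inner humps have total norm at most $2M^2\cot d$. By concavity $U\ge MX/X_M$ on $(0,X_M)$, so $N_n\ge M^2/d$. Combining these bounds,

$$\sum_{1<j<n}\frac{N_j^2}{2I_j}\le\frac{N_n}{\pi^2-d^2/4}\,\frac{d^3\cos d}{\sin^3d}\le\frac{16N_n}{15\pi^2}. \tag{22}$$

We used $(\sin d/d)^3\ge(1-d^2/6)^3\ge1-d^2/2+d^4/24\ge\cos d$.

(iv) *The growing mode.* The two outer humps are mirror images. Equations (19), (21) and (22) give

$$2m-\sum_{j=1}^n\frac{N_j^2}{2I_j}\ge\frac{2N_n}{15}\Big(\pi^2-9-\frac8{\pi^2}\Big)>0, \tag{23}$$

since $\pi^2-9>0.86$ and $8/\pi^2<0.82$.

Let $Z(x)=z(x)+(-1)^{n-1}z(-x)$. Then $\langle\phi,Z\rangle=2m$, $Q(Z)\le2m$, and $Q(\phi_j,Z)=0$ for all $j$. For $0\ne c\in\mathbb R^n$ the function

$$F_c=\sum_jc_j\phi_j-\frac{\sum_jc_jN_j}{2m}\,Z$$

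is orthogonal to $\phi$. By Cauchy-Schwarz and (23),

$$Q(F_c)\le-2\sum_jc_j^2I_j+\frac{(\sum_jc_jN_j)^2}{2m}<0 .$$

The nonzero function $\chi=L_+^{-1}\phi$ is $Q$-orthogonal to every $F_c$. If $Q(\chi)\le0$, then $Q\le0$ on a space of dimension $n+1$, contrary to Result A. Hence $\langle L_+^{-1}\phi,\phi\rangle>0$, and $dN/d\omega<0$ by (12).

This is the situation of the Jones-Grillakis criterion [15], which here has a short proof. The self-adjoint operator $T(\sigma)=L_-+\sigma^2L_+^{-1}$ has no essential spectrum below $\omega$, because $L_+^{-1}$ is nonnegative up to a finite-rank term. At $\sigma=0$ its $n$th eigenvalue is the simple eigenvalue $0$. For small $\sigma>0$ that eigenvalue equals

$$\sigma^2\langle L_+^{-1}\phi,\phi\rangle/N+O(\sigma^4)>0 .$$

For large $\sigma$, $T(\sigma)$ is negative on the $n$-dimensional negative eigenspace of $L_+$. By continuity of the min-max levels, $T(\sigma)q=0$ for some $\sigma>0$ and $q\ne0$. With $p=-\sigma L_+^{-1}q$, the pair $e^{\sigma t}(p,q)$ solves (3).

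(v) *States with many solitons.* Replace (17) by the assumption that $-\ell(x_1)\ge6\kappa=3$ at some $x_1>0$. Then $a(x)\cosh^3(x-x_1)$ is nonincreasing for $x\ge x_1$.

As $n\to\infty$ we have $H(0)\to\infty$. Otherwise (11) would bound $\|\phi\|_\infty$ along a subsequence, and with it the number of negative eigenvalues of $L_-$. By (9) and (10), which hold for every $R$, each fixed open interval contains a node once $n$ is large. In particular $[x_1,x_1+1]$ contains one, $x_*\to\infty$, and $N_n\to\infty$ by (4).

With $x-x_1$ in place of $x$, steps (i)–(iii) apply to the humps lying in $x\ge x_1$ and to their mirror images. The remaining humps lie in $|x|\le x_1+1$. Since $N_j^2/I_j\le\int_{J_j}dx/a$, they add only a bounded amount to the sum in (23). The left side of (23) is therefore positive for large $n$, and step (iv) applies.

**Result C.** *Let $a$ be even, localized and log-concave, and let $\lambda=-\kappa^2<0$. If (17) holds, every bound state with $n\ge2$ solitons has $dN/d\omega<0$, and its linearization (3) has a real positive eigenvalue. If instead $-\ell(x_1)\ge6\kappa$ at some point, the same is true for all sufficiently large $n$.*

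*Systems with $\mathrm{sech}^3$ and Gaussian nonlinearities.—* For $g=g_0\,\mathrm{sech}^3x$ with $g_0<0$ we have $\ell=-3\tanh x$. By Result A, each elliptic-function solution found in Ref. [2] at $\lambda=-1/4$ lies on an analytic branch covering all $\lambda<0$, and these branches contain every bound state. Condition (17) holds exactly for $-1/4\le\lambda<0$. Thus *among these exact solutions the nodeless one is orbitally stable and all the others are linearly unstable.*

For $g=g_0e^{-\gamma x^2}$ with $g_0<0$ and no trap, we have $\ell=-2\gamma x$. There is again exactly one bound state for each $\lambda<0$ and each $n$, and the fundamental soliton is always orbitally stable. Condition (17) holds for $-\gamma/6\le\lambda<0$, so all multi-soliton states in that range are linearly unstable. Since $-\ell$ is unbounded, at any other $\lambda<0$ all but finitely many of them are linearly unstable.

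In conclusion, the sequence of one bound state for each number of solitons, found in Ref. [2] for a special profile at a single chemical potential, exists and is complete for every localized log-concave nonlinearity at every negative chemical potential. For even profiles we have also proved stability of the fundamental soliton, and linear instability of the multi-soliton states under explicit conditions. Our estimates do not decide the stability of a state with fixed $n\ge2$ at large $|\lambda|$, or stability for profiles that are not even.

**References**

[1] Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).

[2] J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik, and P. J. Torres, Phys. Rev. Lett. **98**, 064102 (2007).

[3] J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik, and P. J. Torres, Discrete Contin. Dyn. Syst. B **9**, 221 (2008); arXiv:0801.1437.

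[4] J. Belmonte-Beitia, V. M. Pérez-García, V. Vekslerchik, and V. V. Konotop, Phys. Rev. Lett. **100**, 164102 (2008).

[5] Z. Nehari, Acta Math. **105**, 141 (1961); G. H. Ryder, Pacific J. Math. **22**, 477 (1967).

[6] S. Tanaka, Differential Integral Equations **20**, 93 (2007).

[7] M. Tang, *Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$*, Invent. Math. (2026).

[8] *Uniqueness of prescribed-node radial bound states for a nonlinear Schrödinger equation with harmonic potential*, arXiv:2612.18037.

[9] T. Liu, X. Sun, and W. Zou, arXiv:2612.38813.

[10] J. B. McLeod, C. A. Stuart, and W. C. Troy, Differential Integral Equations **16**, 1025 (2003).

[11] N. Fukaya, M. Ikeda, and H. Kikuchi, arXiv:2509.23016.

[12] F. Genoud, Adv. Nonlinear Stud. **10**, 357 (2010); S. De Bièvre, F. Genoud, and S. Rota Nodari, arXiv:1407.5951.

[13] M. I. Weinstein, Comm. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

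[14] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[15] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988); M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).
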